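# Weakly compact Menger-connected sets are absolute retracts but need not be suns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alimov proved that, in a class of Banach spaces containing the separable ones, a boundedly compact Menger-connected set meets closed balls in cell-like sets and is a sun. We determine which of these conclusions survive under weak compactness. In every normed space, a boundedly weakly compact Menger-connected set and its nonempty intersections with balls are absolute retracts in the norm topology. Solarity can fail: $C[0,1]$ contains a weakly compact monotone path-connected set that is not a sun. This answers negatively Alimov's problem of extending Vlasov's solarity theorem to weakly compact sets.

## 1. Introduction

Let $X\ne\{0\}$ be a real normed space, and let $E$ be the set of extreme points of the dual unit ball $B^*$. Then $E=-E$, and for each $x\in X$ there is $f\in E$ with $f(x)=\|x\|$. Topological terms refer to the norm topology unless stated otherwise.

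We write $B(x,R)$ for a closed ball, $d(x,M)$ for the distance from $x$ to $M$, and $P_Mx$ for the set of nearest points to $x$ in $M$. Let $\mathrm m(x,y)$ be the intersection of all closed balls containing $x$ and $y$, and put
$$[\![x,y]\!]=\{z\in X: f(z)\text{ lies between }f(x)\text{ and }f(y)\text{ for all }f\in E\}.$$
A set $M\subset X$ is called:

- *Menger-connected* if $M\cap \mathrm m(x,y)\ne\{x,y\}$ for all distinct $x,y\in M$;
- *monotone path-connected* if any two of its points are joined by a continuous path in $M$ along which every $f\in E$ is monotone;
- *boundedly (weakly) compact* if its intersections with closed balls are (weakly) compact;
- a *sun* if each $x\notin M$ has a nearest point $y\in P_Mx$ such that $y\in P_M((1-\lambda)y+\lambda x)$ for all $\lambda\ge0$.

"Absolute retract" (AR) refers to the class of metrizable spaces. Every AR is contractible and locally contractible.

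### Previous results

Vlasov [V] proved that a boundedly compact subset $M$ of a Banach space is a sun if all the sets $P_Mx$ are acyclic.

Building on work of Brown and of Franchetti and Roversi, Alimov [A, Theorem 1] considered Banach spaces in which $\mathrm m(x,y)=[\![x,y]\!]$ for all $x,y$ and $E$ is weak\* separable. He showed that a boundedly compact Menger-connected set in such a space is monotone path-connected, has cell-like intersections with closed balls, and is a sun. In finite dimensions these intersections are contractible. Buhovsky, Solan and Solan [BSS] also proved contractibility for closed monotone path-connected subsets of $\ell^\infty(n)$, and asked about infinite dimensions.

For boundedly weakly compact Menger-connected sets, Alimov obtained only monotone path-connectedness, in separable spaces [A, Theorem 2]. He posed the problem of extending Vlasov's theorem to boundedly weakly compact sets, at least in separable spaces.

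The strongest later results that I know of are due to Tsar'kov.

- An approximatively compact, weakly Menger-connected subset of a Banach space admits continuous $\varepsilon$-selections of the metric projection for all $\varepsilon>0$ [T1].
- A boundedly weakly compact Menger-connected set is a sun under an additional hypothesis, called $(\omega\rhd n)$-approximative compactness [T2].
- In a reflexive Kadec–Klee space, a boundedly weakly compact set admitting norm-to-weak continuous $\varepsilon$-selections for all $\varepsilon>0$ is a sun [T3].

Each of these results needs either an approximative compactness hypothesis on the set or a hypothesis on the space.

### New results

Consider the following condition.

> **(W)** $M$ is nonempty and closed, and its bounded subsets are relatively weakly compact in $X$.

It holds for every nonempty boundedly weakly compact set, and for every nonempty closed subset of a reflexive space.

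**Theorem A.** *Let $X$ be any real normed space, and let $M\subset X$ be a Menger-connected set satisfying (W).*

1. *$M$ is monotone path-connected.*
2. *For every $\varepsilon>0$ there is a continuous retraction $\Pi:X\to M$ such that*
$$\|x-\Pi(x)\|\le d(x,M)+\varepsilon\min\{1,d(x,M)\}\qquad(x\in X).$$
*In particular, $M$ is an AR.*
3. *Every nonempty intersection of $M$ with an open ball, or with an arbitrary family of closed balls, is an AR. In particular, every nonempty $P_Mx$ is an AR.*
4. *If $M$ is boundedly weakly compact, then all the sets $P_Mx$ and all nonempty sets $M\cap B(x,R)$ are also Čech acyclic in the weak topology.*

**Theorem B.** *There is a weakly compact, monotone path-connected (hence Menger-connected) subset of $C[0,1]$ that is not a sun.*

The main new assertions are parts 2 and 3 of Theorem A, and Theorem B. Theorem A removes all of Alimov's assumptions on the space, replaces compactness by weak compactness, and strengthens "cell-like" to "AR". It assumes no approximative compactness. For boundedly compact sets in any Banach space, solarity follows from part 3 and Vlasov's theorem.

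Theorem B shows that solarity does not extend in the same way. By Theorem A, the set in Theorem B has continuous $\varepsilon$-selections, and its sets of nearest points are acyclic in both the norm and the weak topology. So Alimov's problem has a negative answer, and the extra hypotheses in [T2] and [T3] cannot simply be omitted.

The arXiv version of [A, Theorem 1] also lists two alternatives to bounded compactness, which concern compactness of the sets $\mathrm m(x,y)$. We do not treat these. Compactness of all $\mathrm m(x,y)$ cannot by itself imply solarity, as a non-proximinal closed hyperplane in $c_0$ shows.

## 2. Intervals and monotone paths

Alimov notes that he knows no Banach space in which $\mathrm m(x,y)\neq[\![x,y]\!]$ for some $x,y$. There is none.

**Lemma 1.** *In every real normed space, $\mathrm m(x,y)=[\![x,y]\!]$.*

*Proof.* Let $z\in[\![x,y]\!]$ and $c\in X$. For a suitable $f\in E$,
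$$\|z-c\|=f(z-c)\le\max\{\|x-c\|,\|y-c\|\}.$$
Hence $z\in \mathrm m(x,y)$.

Now let $z\notin[\![x,y]\!]$. Some $f\in E$ satisfies $f(z)>\max\{f(x),f(y)\}$. Choquet's lemma [F, Chapter 3] says that the open slices containing an extreme point of a compact convex set form a neighbourhood base at that point. Apply it to $B^*$ with the weak\* topology. We get $u\in X$ and $a<\|u\|$ such that
$$g\in B^*,\ g(u)>a\quad\Longrightarrow\quad g(z)>\max\{g(x),g(y)\}.$$
If $g\in B^*$ norms $x+tu$, where $t>0$, then $g(u)\ge\|u\|-2\|x\|/t$. For large $t$ this exceeds $a$, so
$$\|z+tu\|\ge g(z+tu)>g(x+tu)=\|x+tu\|.$$
Likewise $\|z+tu\|>\|y+tu\|$ for large $t$. Thus some closed ball centred at $-tu$ contains $x$ and $y$ but not $z$. ∎

In particular, monotone path-connected sets are Menger-connected. Weak compactness will be used through the following form of Dini's theorem.

**Lemma 2.** *Let $(v_k)\subset X$ have a weak cluster point, and let $\delta_k\to0$. Suppose that*
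$$|f(v_l)|\le|f(v_k)|+\delta_k\qquad(f\in E,\ l\ge k).$$
*Then*
$$\limsup_{k\to\infty}\ \sup_{f\in E}\big(|f(v_k)|-|f(v_{k+1})|\big)\le0.$$

*Proof.* Let $v$ be a weak cluster point, and let $K$ be the weak\* closure of $E$. The hypothesis extends to $f\in K$ and gives $|f(v)|\le|f(v_k)|+\delta_k$ for all $k$.

Fix $\eta>0$. The relatively open sets
$$\{f\in K:|f(v_k)|+\delta_k<|f(v)|+\eta\},\qquad k=1,2,\dots,$$
cover the compact space $K$. Taking a finite subcover, we obtain for all large $l$ and all $f\in K$
$$|f(v_l)|<|f(v)|+\eta\le|f(v_{l+1})|+\delta_{l+1}+\eta.\qquad∎$$

Until the end of Section 3, $M$ satisfies the hypotheses of Theorem A. Note that $M$ is complete: a Cauchy sequence in $M$ has a weak cluster point, and it converges to that point by weak lower semicontinuity of the norm.

**Proof of Theorem A(1).** We use a maximal chain argument in the spirit of Menger. Let $x,y\in M$ be distinct, and put $E_+=\{f\in E:f(x)\le f(y)\}$. Partially order $N=M\cap[\![x,y]\!]$ by
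$$u\preceq v\iff f(u)\le f(v)\text{ for all }f\in E_+.$$
Let $C$ be a maximal chain in $N$. It contains the least element $x$ and the greatest element $y$. It is closed, since the closure of a chain is a chain.

Let $(u_k)$ be a monotone sequence in $C$. It is bounded, so it has a weak cluster point $u$. For each $f\in E$, the numbers $f(u_k)$ converge monotonically to $f(u)$. Lemma 2, applied to $u_k-u$, gives $\|u_k-u_{k+1}\|\to0$. Every sequence in a chain has a monotone subsequence, so $C$ contains no infinite $\eta$-separated set for any $\eta>0$. Hence $C$ is compact.

Since $C$ is separable, there are $f_1,f_2,\ldots\in E_+$ separating its points. The functional $g=\sum2^{-i}f_i$ is strictly increasing on $C$, so it maps $C$ homeomorphically onto a compact subset of $\mathbb R$.

If $g(C)$ were not an interval, there would be $u\prec v$ in $C$ with no element of $C$ strictly between them. Menger-connectedness and Lemma 1 would give $w\in N$ with $u\prec w\prec v$, contradicting maximality. So $g(C)$ is an interval, and $(g|_C)^{-1}$ is a monotone path from $x$ to $y$. ∎

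## 3. The retraction theorem

For $z,w\in X$ and $\delta>0$, put
$$U(z,w,\delta)=\Big\{u\in X:\ \sup_{f\in E}\operatorname{dist}\big(f(u),\operatorname{conv}\{f(z),f(w)\}\big)<\delta\Big\}.$$
The supremum is a 1-Lipschitz function of $u$. Thus $U(z,w,\delta)$ is open and contains the open balls of radius $\delta$ about $z$ and $w$. For $z=w$ it is an open ball. If $u,v\in U(z,w,\delta)$, then $[\![u,v]\!]\subset U(z,w,\delta)$ and
$$|f(u-v)|\le|f(z-w)|+2\delta\qquad(f\in E).\tag{1}$$

A *cell* is a nonempty intersection of $M$ with finitely many, and at least one, of the sets $U(z,w,\delta)$. Cells are bounded by (1), and they are path-connected by Theorem A(1).

**Proposition 3.** *Let $n\ge0$, let $\Delta$ be an $(n+1)$-simplex, and let $N$ be a cell. Every continuous map $\varphi:\partial\Delta\to N$ extends to a continuous map $\Delta\to N$.*

*Proof.* The case $n=0$ is path-connectedness. Let $n\ge1$, and assume the statement for all cells and all smaller $n$. Since $\varphi(\partial\Delta)$ is compact, we may slightly decrease the radii defining $N$ to obtain a cell $N_0$ with
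$$\varphi(\partial\Delta)\subset N_0,\qquad\overline{N_0}\subset N.$$

**Step 1: repeated subdivision.** We construct finite families $\mathcal T_k$ of $(n+1)$-simplices that cover $\Delta$ and have disjoint interiors. At stage $k$, the map $\varphi$ will have been extended continuously to $\bigcup_{T\in\mathcal T_k}\partial T$. Each $T\in\mathcal T_k$ will carry a cell $N_T\supset\varphi(\partial T)$ and a point $c_T\in N_T$. Start with $\mathcal T_0=\{\Delta\}$, $N_\Delta=N_0$, and any $c_\Delta\in N_0$.

Given $T\in\mathcal T_k$, subdivide $\partial T$ so finely that $\operatorname{diam}\varphi(\sigma)<1/(k+1)$ for every $n$-simplex $\sigma$ of the subdivision. The subdivisions for different $T$ need not be compatible. Choose $w_\sigma\in\varphi(\sigma)$. For each nonempty simplex $\tau$ of the subdivision, put
$$N_\tau=N_T\cap\bigcap_{\sigma\supset\tau,\ \dim\sigma=n}U\big(c_T,w_\sigma,\tfrac1{k+1}\big).$$
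This is a cell containing $c_T$ and $\varphi(\tau)$. Moreover, $N_{\tau'}\subset N_\tau$ whenever $\tau'\subset\tau$.

Let $b$ be the barycentre of $T$, and set $\varphi(b)=c_T$. Successively for $\dim\tau=0,\dots,n-1$, extend $\varphi$ over the cone $b\tau$ with values in $N_\tau$. The induction hypothesis allows this, because the boundary of $b\tau$ has dimension at most $n-1$ and is already mapped into $N_\tau$.

The *children* of $T$ are the simplices $T'=b\sigma$ with $\dim\sigma=n$. For such a child put
$$N_{T'}=N_\sigma,\qquad z_{T'}=c_T,\qquad w_{T'}=w_\sigma.$$
Then $N_{T'}$ contains $\varphi(\partial T')$, $z_{T'}$ and $w_{T'}$. Choose $f_{T'}\in E$ norming $z_{T'}-w_{T'}$. Since $N_{T'}$ is connected, we can choose $c_{T'}\in N_{T'}$ with
$$f_{T'}(c_{T'})=\tfrac12\big(f_{T'}(z_{T'})+f_{T'}(w_{T'})\big).\tag{2}$$
Let $\mathcal T_{k+1}$ consist of all children of members of $\mathcal T_k$.

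**Step 2: the cells shrink.** Consider a branch $T_0,T_1,\dots$, in which each simplex is a child of the preceding one. For $k\ge1$, write $N_k,z_k,w_k,f_k$ for the data of $T_k$, and put $v_k=z_k-w_k$. For $l\ge k$,
$$z_l,w_l\in N_k\subset U(z_k,w_k,1/k).$$
By (1), $|f(v_l)|\le|f(v_k)|+2/k$ for all $f\in E$. The sequence $(v_k)$ lies in the relatively weakly compact set $N_0-N_0$, so Lemma 2 applies.

We have $z_{k+1}=c_{T_k}$ and $w_{k+1}\in U(z_k,w_k,1/k)$. Hence (2) gives $|f_k(v_{k+1})|\le\frac12\|v_k\|+1/k$, that is,
$$|f_k(v_k)|-|f_k(v_{k+1})|\ge\tfrac12\|v_k\|-1/k.$$
Lemma 2 now shows that $\|v_k\|\to0$. By (1), $\operatorname{diam}N_k\le\|v_k\|+2/k\to0$.

For $\eta>0$, the simplices $T$ with $\operatorname{diam}N_T\ge\eta$ therefore form a finitely branching tree with no infinite branch. By König's lemma this tree is finite. Thus
$$d_k:=\max_{T\in\mathcal T_k}\operatorname{diam}N_T\longrightarrow0.$$

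**Step 3: passage to the limit.** For $p\in\Delta$, let $Z_k(p)$ be the closure of $\bigcup\{N_T:p\in T\in\mathcal T_k\}$. If several $T\in\mathcal T_k$ contain $p$, then $p$ lies on the boundary of each, so all their cells contain $\varphi(p)$. Hence $\operatorname{diam}Z_k(p)\le2d_k$.

The sets $Z_k(p)$ decrease with $k$. By completeness, they have exactly one common point $\tilde\varphi(p)\in\overline{N_0}\subset N$. If $p\in\partial\Delta$, then $\varphi(p)\in Z_k(p)$ for all $k$, so $\tilde\varphi(p)=\varphi(p)$.

Finally, fix $p$ and $k$. If $q$ is close enough to $p$, every member of $\mathcal T_k$ containing $q$ also contains $p$. Then $Z_k(q)\subset Z_k(p)$, so $\|\tilde\varphi(q)-\tilde\varphi(p)\|\le2d_k$. Thus $\tilde\varphi$ is continuous. ∎

Every compact subset of $M$ lies in a cell. Also, every nonempty intersection of $M$ with closed balls is again Menger-connected and satisfies (W). This gives the following consequence.

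**Corollary 4.** *If $C$ is a nonempty intersection of $M$ with a family of closed balls, then every continuous map from the boundary of a simplex into $C$ extends over the simplex with values in $C$.*

**Proof of Theorem A(2).** We use the standard nerve construction. The link between homotopy triviality of intersections with balls and continuous $\varepsilon$-selections is due to Tsar'kov; see [AT].

On $\Omega=X\setminus M$, put $R(x)=d(x,M)+\varepsilon\min\{1,d(x,M)\}$. The open sets
$$\{x\in\Omega:\|x-y\|<R(x)\},\qquad y\in M,$$
cover $\Omega$. Take a subordinate locally finite partition of unity $(\psi_y)_{y\in M}$. For finite nonempty $\sigma\subset M$, put
$$O_\sigma=\{x\in\Omega:\psi_y(x)>0\text{ for all }y\in\sigma\}.$$
The sets $\sigma$ with $O_\sigma\ne\varnothing$ form an abstract simplicial complex $\mathcal N$. For $\sigma\in\mathcal N$, let
$$C_\sigma=M\cap\bigcap_{x\in O_\sigma}B(x,R(x)).$$
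Then $\sigma\subset C_\sigma$, and $C_\tau\subset C_\sigma$ whenever $\tau\subset\sigma$.

By Corollary 4 and induction over skeleta, there is a map $g:|\mathcal N|\to M$ that is continuous on each simplex and satisfies $g(|\sigma|)\subset C_\sigma$. For $x\in\Omega$, let $\Pi(x)$ be the value of $g$ at the point with barycentric coordinates $(\psi_y(x))_y$. By local finiteness, $\Pi$ is continuous on $\Omega$. Taking $\sigma=\{y:\psi_y(x)>0\}$, we have $x\in O_\sigma$ and $\Pi(x)\in C_\sigma$, so $\|x-\Pi(x)\|\le R(x)$.

Set $\Pi(x)=x$ on $M$. The estimate $\|x-\Pi(x)\|\le(1+\varepsilon)d(x,M)$ gives continuity at points of $M$. A retract of a normed space is an AR, by Dugundji's extension theorem [H]. ∎

**Proof of Theorem A(3).** For intersections with closed balls, apply part 2 to the intersection. A nonempty intersection with an open ball is an open subset of an AR, hence an absolute neighbourhood retract. It is also a cell, so it is path-connected and has trivial homotopy groups. An absolute neighbourhood retract with these properties is an AR [H]. ∎

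**Proof of Theorem A(4).** This is the inverse limit argument of [A]. Each set $N$ in question is nonempty, weakly compact and monotone path-connected. For finite nonempty $J\subset E$, let $N_J\subset\ell^\infty(J)$ be the image of $N$ under $x\mapsto(f(x))_{f\in J}$. It is compact and monotone path-connected, hence contractible by part 2.

The natural map from $N$, with its weak topology, to $\varprojlim N_J$ is continuous. It is injective because $E$ separates points, and surjective by compactness. So it is a homeomorphism. Continuity of Čech cohomology under inverse limits of compact Hausdorff spaces shows that $N$ is acyclic. ∎

## 4. A weakly compact monotone path-connected set that is not a sun

We first construct an infinite system of convex inequalities for a sequence of vectors. It has solutions, but no finitely supported ones. Yet the inequalities that are active at any given solution are all strictly satisfied by some finitely supported sequence. We then encode this system in $C[0,1]$.

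### 4.1. Superadditive maps of the Lorentz cone

Let $H=\ell^2$, and let $S(u_1,u_2,\dots)=(0,u_1,u_2,\dots)$ be the shift. Put $Y=\mathbb R\oplus_2H$. Write $\alpha(x)$ for the first coordinate of $x\in Y$, and set
$$\mathbf e=(1,0),\qquad\Lambda=\{(\alpha,h):\|h\|\le\alpha\},\qquad V(\alpha,h)=\sqrt{\alpha^2-\|h\|^2}\quad\text{on }\Lambda.$$
Write $x\preceq x'$ if $x'-x\in\Lambda$. For $0<r<1$, let
$$\Sigma_r=\{\alpha\cdot(1,ru):\alpha\ge0,\ \|u\|=1\}\subset\Lambda.$$
The function $V$ is order preserving on $\Lambda$, by the Cauchy–Schwarz inequality. We also have
$$x\preceq2\|x\|\mathbf e\ \ (x\in Y),\qquad\|x\|\le2\alpha(x)\ \ (x\in\Lambda),\qquad(1-r)\alpha(x)\mathbf e\preceq x\ \ (x\in\Sigma_r).\tag{3}$$

The use of the shift in the next lemma is inspired by Kakutani's fixed-point-free map of the Hilbert ball.

**Lemma 5.** *For every $r\in(0,1)$ there are $r'\in(0,1)$ and a continuous, positively homogeneous map $\Phi:\Lambda\to\Sigma_r$ such that:*

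- *(i) $\Phi(x+x')\succeq\Phi(x)+\Phi(x')$; in particular, $\Phi$ is order preserving;*
- *(ii) $V(\Phi(x))=V(x)$;*
- *(iii) if $\|u\|=1$, then $\Phi(1,r'u)$ is a positive multiple of $(1,rSu)$.*

*Proof.* Let $F:H\to H$ be the inverse stereographic projection
$$F(u)=\frac{(1-\|u\|^2,\,2u_1,\,2u_2,\dots)}{1+\|u\|^2}.$$
Then $\|F(u)\|=1$ for all $u$, and $F(u)=Su$ when $\|u\|=1$. With $e_1=(1,0,0,\dots)\in H$ and $w=e_1+Su$, we have $F(u)=2w/\|w\|^2-e_1$ and $\|w\|\ge1$. Hence the first and second derivatives of $F$ are bounded on $H$, say by $C_0\ge1$.

Put $\beta=23C_0/(1-r)$. For $\|u\|<1$ define
$$\rho(u)=1-\|u\|^2,\qquad\ell(u)=\log\frac1{\rho(u)},\qquad J(u)=\ell(u)u,\qquad G(u)=F(J(u)/\beta).$$
For $x=(\alpha,h)$ in the interior of $\Lambda$, set
$$\Phi(x)=\frac{V(x)}{\sqrt{1-r^2}}\,\big(1,\,rG(h/\alpha)\big).$$
Set $\Phi=0$ on the boundary of $\Lambda$. This map is continuous and positively homogeneous, takes values in $\Sigma_r$, and satisfies (ii). Choosing $r'\in(0,1)$ with $r'\log\frac1{1-r'^2}=\beta$ gives (iii).

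For (i), fix $p\in H$ with $\|p\|\le1$, and put
$$a(u)=1+r\langle p,G(u)\rangle\ge1-r,\qquad W(u)=\sqrt{\rho(u)}.$$
We claim that $Wa$ is concave on the open unit ball. Let dots denote derivatives in a fixed direction $v$, and put
$$\nu=\Big(\frac{\|v\|^2}{\rho}+\frac{\langle u,v\rangle^2}{\rho^2}\Big)^{1/2}.$$
Direct differentiation gives
$$|\dot W|\le W\nu,\qquad\ddot W=-W\nu^2,\qquad|\dot\ell|\le2\nu,\qquad|\ddot\ell|\le4\nu^2.$$
Also $\|v\|\le\sqrt\rho\,\nu\le\nu$ and $\ell\sqrt\rho\le1$. Since $\dot J=\dot\ell u+\ell v$ and $\ddot J=\ddot\ell u+2\dot\ell v$, it follows that $\|\dot J\|\le3\nu$ and $\|\ddot J\|\le8\nu^2$. As $\beta\ge1$, the chain rule yields
$$|\dot a|\le3C_0\nu/\beta,\qquad|\ddot a|\le17C_0\nu^2/\beta.$$
The second derivative of $Wa$ is therefore
$$\ddot Wa+2\dot W\dot a+W\ddot a\le W\nu^2\big(-(1-r)+23C_0/\beta\big)=0.$$
This proves the claim.

On the interior of $\Lambda$,
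$$\langle(1,p),\Phi(\alpha,h)\rangle=(1-r^2)^{-1/2}\,\alpha\,(Wa)(h/\alpha).$$
This is the positively homogeneous extension of a concave function, so it is superadditive. By continuity it is superadditive on all of $\Lambda$. Finally, $x\in\Lambda$ if and only if $\langle(1,p),x\rangle\ge0$ for all $\|p\|\le1$. This proves (i). ∎

### 4.2. The system of inequalities

Start with $r_1=3/5$ and apply Lemma 5 repeatedly. This gives maps $\Phi_j:\Lambda\to\Sigma_{r_j}$, with $r_{j+1}$ in the role of $r'$. Put $R_j=12/\sqrt{1-r_j^2}$ and
$$L=\{x=(x_j)_{j\ge1}\in Y^{\mathbb N}:\ x_1=\mathbf e,\ \|x_j\|\le R_j\text{ for all }j\}.$$
This set is convex. It is compact and metrizable in the product of the weak topologies.

By Lemma 5, the set
$$\Gamma_j=\{(a,b)\in Y\times\Lambda:a\preceq\Phi_j(b)\}$$
is a closed convex cone in the Hilbert space $Y\oplus_2Y$. Let
$$K_j=\{p\in Y\oplus_2Y:\|p\|\le1,\ \langle p,v\rangle\le0\text{ for all }v\in\Gamma_j\}.$$
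By the dual formula for the distance to a cone,
$$q_j(x):=\operatorname{dist}\big((x_j,x_{j+1}),\Gamma_j\big)=\max_{p\in K_j}\langle p,(x_j,x_{j+1})\rangle.\tag{4}$$
Choose $c_0\ge c_1\ge\dots>0$ with $c_{j-1}\le4^{-j-2}(1-r_j)$ for all $j\ge1$. Call $y\in L$ *feasible* if $q_j(y)\le c_j$ for every $j\ge1$.

**Proposition 6.**

- *(a) Feasible sequences exist.*
- *(b) Every term of a feasible sequence is nonzero.*
- *(c) For each feasible $y$ there are $k\ge3$ and $g\in L$, with $g_j=0$ for $j\ge k$, such that for all $j\ge1$ and $p\in K_j$,*
$$\langle p,(y_j,y_{j+1})\rangle=c_j\quad\Longrightarrow\quad\langle p,(g_j,g_{j+1})\rangle\le0.$$

*Proof.* Given $k\ge3$ and $v\in\Lambda$ with $V(v)=2$, define
$$x_1=\mathbf e,\qquad x_j=\Phi_j\circ\dots\circ\Phi_{k-1}(v)\quad(2\le j<k),\qquad x_k=v.\tag{5}$$
Then
$$(x_j,x_{j+1})\in\Gamma_j\quad\text{and}\quad\|x_j\|\le R_j/3\qquad(1\le j<k).\tag{6}$$
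For $j\ge2$, the first assertion holds by definition, and the second follows from $x_j\in\Sigma_{r_j}$, $V(x_j)=2$ and (3). For $j=1$, note that $V(x_2)=2$ gives $\Phi_1(x_2)=(\frac52,\frac32u)\succeq\mathbf e$ for some unit vector $u$.

**(a)** Take $v=2\mathbf e$ in (5), and continue the sequence by zeros. This shows that the closed sets $\{x\in L:q_j(x)\le c_j\}$ have the finite intersection property. Now use compactness of $L$.

**(b)** Let $y$ be feasible. Put $b_1=\mathbf e$, and for $j\ge1$ let $(a_j,b_{j+1})$ be the point of $\Gamma_j$ nearest to $(y_j,y_{j+1})$. Then $b_j\in\Lambda$, $\|y_j-b_j\|\le c_{j-1}$, and $\|a_j-b_j\|\le2c_{j-1}$. By (3),
$$b_j\preceq\Phi_j(b_{j+1})+4c_{j-1}\mathbf e.\tag{7}$$
Put $\pi_j=\prod_{i=1}^{j-1}(1+4^{-i})$, so that $1\le\pi_j<2$. We show by induction that
$$\pi_jV(b_j)\ge1\quad\text{and}\quad b_j\preceq(1+4^{-j})\Phi_j(b_{j+1})\qquad(j\ge1).\tag{8}$$

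The first inequality holds for $j=1$. Suppose it holds for $j$. Then $\alpha(b_j)\ge V(b_j)>1/2$, so (7) gives $\alpha(\Phi_j(b_{j+1}))\ge1/4$. By (3) and the choice of $c_{j-1}$,
$$4c_{j-1}\mathbf e\preceq4^{-j-1}(1-r_j)\mathbf e\preceq4^{-j}\Phi_j(b_{j+1}).$$
Together with (7), this gives the second inequality for $j$. Applying $V$ then gives the first inequality for $j+1$.

In particular, $\|y_j\|\ge\frac12-c_{j-1}>0$ for every $j$.

**(c)** We first show that $V(b_k)$ is unbounded. For $k\ge2$ put
$$s_k=\pi_k\,\Phi_1\circ\dots\circ\Phi_{k-1}(b_k).$$
By (8) and Lemma 5, $s_k\preceq s_{k+1}$ and $V(s_k)=\pi_kV(b_k)\ge1$. Since $\Phi_{k-1}(b_k)\in\Sigma_{r_{k-1}}$, repeated use of Lemma 5(iii) gives
$$s_k=\alpha_k\,(1,r_1u^{(k)}),\qquad\alpha_k=\tfrac54\pi_kV(b_k),$$
where $u^{(k)}$ is a unit vector in the range of $S^{k-2}$. In particular, $u^{(k)}\to0$ weakly.

If $V(b_k)$ were bounded, the nondecreasing sequence $(\alpha_k)$ would have a finite positive limit. By (3), $\|s_l-s_k\|\le2(\alpha_l-\alpha_k)$ for $l\ge k$. Thus $(s_k)$, and hence $(u^{(k)})$, would converge in norm. This is impossible for a weakly null sequence of unit vectors.

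We may therefore choose $k\ge3$ with $V(b_k)\ge6$. Put $v=2b_k/V(b_k)$, so that $V(v)=2$ and $v\preceq b_k/3$. Define $x_j$ by (5) for $j<k$, and put $x_j=y_j/3$ for $j\ge k$. We claim that
$$q_j(x)\le c_j/3\qquad(j\ge1).\tag{9}$$

- For $j\le k-2$, we have $q_j(x)=0$ by (6).
- For $j=k-1$, monotonicity of $\Phi_{k-1}$ gives $(x_{k-1},b_k/3)\in\Gamma_{k-1}$, and $\|x_k-b_k/3\|\le c_{k-1}/3$.
- For $j\ge k$, homogeneity gives $q_j(x)=q_j(y)/3$.

Set $g=(3x-y)/2$. Then $g_1=\mathbf e$, $g_j=0$ for $j\ge k$, and $\|g_j\|\le R_j$ by (6). So $g\in L$. If $p\in K_j$ and $\langle p,(y_j,y_{j+1})\rangle=c_j$, then (4) and (9) give
$$\langle p,(g_j,g_{j+1})\rangle\le\tfrac12\big(3q_j(x)-c_j\big)\le0.\qquad∎$$

### 4.3. Proof of Theorem B

**The set.** Let $I_j=[\frac1{2j+1},\frac1{2j}]$ for $j\ge1$. In the weak topology, $K_j$ is compact and metrizable. Being convex, it is also connected and locally connected. By the Hahn–Mazurkiewicz theorem, it is a continuous image of an interval. Adding segments to and from $0\in K_j$, we obtain a weakly continuous surjection $\gamma_j:I_j\to K_j$ that vanishes at both endpoints.

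Put $w_j=1/(j(R_j+R_{j+1}))$. For $x\in L$ define
$$(Ax)(t)=\begin{cases}w_j\langle\gamma_j(t),(x_j,x_{j+1})\rangle,&t\in I_j,\\0,&t\in[0,1]\setminus\bigcup_jI_j.\end{cases}$$
Since $|Ax|\le1/j$ on $I_j$, this defines an affine map $A:L\to C[0,1]$.

Choose a continuous function $\kappa:[0,1]\to[0,1/3]$ with $\kappa(0)=0$, $\kappa>0$ on $(0,1]$, and $\kappa=w_jc_j$ on $I_j$. Writing $a^+=\max\{a,0\}$, put
$$D=\Big\{(x,\tau)\in L\times[0,\tfrac13]:\ x_j=0\text{ whenever }\tau>\tfrac1{2j+1}\Big\},$$
$$z_{x,\tau}(t)=1-\kappa(t)-(\tau-t)^++\big((Ax)(t)\big)^+,$$
$$M=\{z_{x,\tau}:(x,\tau)\in D\}\subset C[0,1].$$
All these functions take values in $[1/3,2]$. The definition of $D$ gives
$$(x,\tau)\in D,\quad(Ax)(t)\ne0\quad\Longrightarrow\quad\tau\le t.\tag{10}$$

**$M$ is weakly compact.** The set $D$ is closed in $L\times[0,1/3]$, so it is compact and metrizable. For each $t$, the value $z_{x,\tau}(t)$ depends continuously on $(x,\tau)$. By dominated convergence, a bounded sequence in $C[0,1]$ that converges pointwise to a continuous function converges weakly. Hence $(x,\tau)\mapsto z_{x,\tau}$ is continuous into the weak topology, and $M$ is weakly compact.

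**$M$ is monotone path-connected.** The extreme points of the dual ball of $C[0,1]$ are the evaluations and their negatives. Let $(x,\tau),(x',\tau')\in D$ with $\tau\le\tau'$. Move linearly from $(x,\tau)$ to $(x',\tau)$, and then from $(x',\tau)$ to $(x',\tau')$. Both legs lie in $D$, and they give a norm-continuous path in $M$.

Fix $t$. On the first leg, the value at $t$ is a constant plus the positive part of an affine function, so it is monotone. If $\tau'\le t$, the value is constant on the second leg. If $\tau'>t$, then $(Ax')(t)=0$ by (10), so the value is nonincreasing on both legs. In either case it is monotone along the whole path.

**The nearest points to $0$.** Let $(x,\tau)\in D$. If $x$ is not feasible, then (4) gives $j$ and $t\in I_j$ with $(Ax)(t)>\kappa(t)$. By (10), $z_{x,\tau}(t)>1$.

If $x$ is feasible, then Proposition 6(b) forces $\tau=0$. Moreover, $z_{x,0}\le1$ and $z_{x,0}(0)=1$. By Proposition 6(a),
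$$d(0,M)=1,\qquad P_M0=\{z_{y,0}:y\text{ feasible}\}.$$

**$M$ is not a sun.** Let $\zeta=z_{y,0}$, with $y$ feasible, be any nearest point to $0$. Take $g$ and $k$ from Proposition 6(c), and put $\tau=1/(2k-1)$. Then $(g,\tau)\in D$. Let $z=z_{g,\tau}\in M$.

We claim that $z(t)<1$ whenever $\zeta(t)=1$. At $t=0$ we have $z(0)=1-\tau<1$. Any other point with $\zeta(t)=1$ lies in some $I_j$ and satisfies $\langle\gamma_j(t),(y_j,y_{j+1})\rangle=c_j$. Then $(Ag)(t)\le0$ by Proposition 6(c), so $z(t)\le1-\kappa(t)<1$.

By compactness, there is $\eta>0$ such that $\zeta\le1-\eta$ on $\{t:z(t)\ge1\}$. For $\lambda>2/\eta$ we therefore have
$$0<z(t)+\lambda\zeta(t)<1+\lambda\qquad(t\in[0,1]).$$
Consequently,
$$\|z-(-\lambda\zeta)\|<1+\lambda=\|\zeta-(-\lambda\zeta)\|.$$
The point $-\lambda\zeta$ lies on the ray from $\zeta$ through $0$, but $\zeta\notin P_M(-\lambda\zeta)$. Since $\zeta\in P_M0$ was arbitrary, $M$ is not a sun. ∎
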